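# A Gaussian integral proof of Neretin's reconstruction theorem for colligations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin proved that characteristic functions of matrix argument, together with certain determinantal divisors, determine a colligation. They separate points of the categorical quotient, and they separate unitary conjugacy classes. We give a short proof that uses no invariant theory or representation theory. The observation is that the determinant and the characteristic function are the two ingredients in the value of a single Gaussian integral.

## 1. The theorem

Fix integers $\alpha\ge0$ and $m,N\ge1$, and put $n=\alpha+mN$. All matrices are complex, and $\|z\|^2=\operatorname{tr}z^*z$. For $z\in\mathrm{Mat}(N)$ let

$$\iota(z)=\operatorname{diag}(1_\alpha,z,\dots,z)\in\mathrm{Mat}(n).$$

A function $f$ is *invariant* if $f(\iota(u)^{-1}g\,\iota(u))=f(g)$ for all $u\in \mathrm{GL}(N)$. Unless stated otherwise, polynomials involve the matrix entries but not their complex conjugates.

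For $g\in\mathrm{Mat}(n)$ and $j\ge1$, write the direct sum of $j$ copies of $g$ in block form:

$$g^{[j]}=\begin{pmatrix}A&B\\C&D\end{pmatrix}\quad\text{on}\quad(\mathbb C^n)^j=\mathbb C^{j\alpha}\oplus(\mathbb C^N)^{jm}.$$

For a rectangular matrix $S=(s_{kl})$, let $\widetilde S$ be the block matrix $(s_{kl}1_N)$. This operation respects products and adjoints. The *spectral data of level $j$* are the following functions of $S\in\mathrm{Mat}(jm)$:

$$\chi_{g,j}(S)=A+B\widetilde S(1-D\widetilde S)^{-1}C,\qquad p_{g,j}(S)=\det(1-D\widetilde S).$$

The first is the *characteristic function* of $g^{[j]}$. Neretin's *distinguished divisor* lies in a Grassmannian that has $\mathrm{Mat}(jm)$ as a chart, and in that chart it is the divisor of $p_{g,j}$. Since $p_{g,j}(0)=1$, the divisor determines $p_{g,j}$.

A *finitary* unitary matrix of size $\alpha+m\cdot\infty$ is an element of some $\mathrm U(\alpha+mN)$, extended by the identity. Increasing $N$ by one leaves $\chi_{g,j}$ unchanged and multiplies $p_{g,j}$ by $\det(1-S)$. Accordingly, the divisor of a finitary matrix gives the component $\det(1-S)=0$ infinite multiplicity, and records the multiplicities of all other components.

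**Theorem.** *Let $g,g'\in\mathrm{Mat}(n)$ have the same spectral data of level $n$.*

**(a)** *Every invariant polynomial takes the same value at $g$ and $g'$. That is, $g$ and $g'$ define the same point of the categorical quotient of $\mathrm{Mat}(n)$ by $\mathrm{GL}(N)$.*

**(b)** *If $g,g'$ are invertible, they define the same point of the categorical quotient of $\mathrm{GL}(n)$ by $\mathrm{GL}(N)$.*

**(c)** *If $g,g'$ are unitary, then $g'=\iota(u)^{-1}g\,\iota(u)$ for some $u\in\mathrm U(N)$.*

*For $N=\infty$ the following holds.*

**(d)** *Two finitary unitary matrices with the same characteristic functions and divisors at all levels are conjugate under $\iota(\mathrm U(\infty))$.*

This contains the main results of [N2], Theorems 2.10 and 2.11, where the data of all levels are assumed equal throughout.

## 2. Previous work and what is new

For unitary $g$ and $m=1$, reconstruction belongs to the classical theory of Livšic characteristic functions; see [Br]. For general $m$, the functions were introduced in [N1], and the reconstruction theorem is due to Neretin [N2]. His is the only proof of the full statement that I know. It has three parts.

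1. The first fundamental theorem of invariant theory for matrices, vectors and covectors [P1, P2] supplies generators of the algebra of invariants.
2. Multi-index expansions of $\log p_{g,j}$ and $\chi_{g,j}$ locate each generator among the Taylor coefficients at a sufficiently high level.
3. The unitary case follows by the Peter–Weyl theorem, Haar averaging, and continuation from $\mathrm U(N)$ to $\mathrm{GL}(N)$.

Related results treat the two kinds of data separately. Procesi and Špenko, in their appendix to [KV], use invariant theory to relate determinants of monic pencils to closed orbits of matrix tuples. Noncommutative realization theory [BGM] recovers a *minimal* system from its transfer function. The theorem above assumes no minimality.

**The new contribution is the proof.** One Gaussian integral (Lemma 1) gives a separation principle (Lemma 2), from which the algebraic and unitary statements both follow in a few lines. No generators, words, Taylor combinatorics or Haar measure are needed. The first fundamental theorem, which carries the weight of the earlier proof, becomes a corollary (Section 4).

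The proof also gives two small refinements. For finite $N$ the single level $n$ suffices, without appeal to degree bounds for invariants. I do not claim that this level is optimal. In (d), only the affine parts of the divisors are used.

Two ideas have precedents. Characteristic functions are known to appear in Gaussian kernels in the representation theory of infinite-dimensional groups; this goes back to Olshanski [O], as explained in [N3, §1.3]. The approximation step in (c) is an elementary counterpart of Neretin's use of the Peter–Weyl theorem.

Besides linear algebra and calculus, we use three textbook facts.

**(F1) The Gaussian integral.** Let $M\in\mathrm{Mat}(r)$ satisfy $M+M^*>0$, let $\beta$ be a row and let $\gamma$ be a column. With $d\zeta$ denoting Lebesgue measure divided by $\pi^r$,

$$\int_{\mathbb C^r}\exp(-\zeta^*M\zeta+\beta\zeta+\zeta^*\gamma)\,d\zeta=\frac{\exp(\beta M^{-1}\gamma)}{\det M}.$$

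(Complete the square when $M=M^*$ and $\beta=\gamma^*$, then continue analytically.)

**(F2) Fourier uniqueness.** A finite complex Borel measure on $\mathbb R^r$ with zero Fourier transform is zero.

**(F3) Weierstrass approximation.** A continuous function on a compact subset of $\mathbb C^r$ is a uniform limit of polynomials in the coordinates and their conjugates.

## 3. The proof

From now on $j=n$, and we write $\chi_g,p_g$ for the data of this level. For every $z\in\mathrm{Mat}(N)$, invertible or not, put

$$g^z=\iota(z)^*\,g\,\iota(z).$$

For unitary $z$ this is the conjugation action. We normalize $dz$ on $\mathrm{Mat}(N)=\mathbb C^{N^2}$ as in (F1).

**Lemma 1.** *Let $w\in\mathrm{Mat}(N)$ satisfy $w+w^*>0$. For all sufficiently small $h\in\mathrm{Mat}(n)$,*

$$\int_{\mathrm{Mat}(N)}\exp\bigl(\operatorname{tr}(g^zh)-\operatorname{tr}(z^*zw)\bigr)\,dz=\frac{\exp\bigl(y^*\chi_g(S)\,x\bigr)}{(\det w)^N\,p_g(S)},\tag{1}$$

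*where the vectors $x,y$ and the matrix $S$ are determined by $h,w$ and do not depend on $g$.*

*Proof.* Regard an $n\times n$ matrix as the list of its columns, that is, as a vector of $(\mathbb C^n)^n=\mathbb C^{n\alpha}\oplus(\mathbb C^N)^{nm}$. Left multiplication by $g$ is then the operator $g^{[n]}$.

Write $h=x\oplus(v_1,\dots,v_{nm})$, so that $\iota(z)h=x\oplus(zv_1,\dots,zv_{nm})$. Let $\zeta\in(\mathbb C^N)^N$ be the list of columns of $z$, and let $P$ be the $nm\times N$ matrix with rows $v_1^t,\dots,v_{nm}^t$. Each $zv_k$ is the combination of the columns of $z$ whose coefficients are the entries of $v_k$. Hence

$$\iota(z)h=x\oplus\widetilde P\zeta,\qquad \iota(z)=y\oplus\widetilde Q\zeta,$$

where $y,Q$ are the values of $x,P$ for $h=1$.

The number $\operatorname{tr}(g^zh)=\operatorname{tr}\bigl(\iota(z)^*\cdot g\,\iota(z)h\bigr)$ is the inner product of the vectors $\iota(z)$ and $g\,\iota(z)h$. Also $\operatorname{tr}(z^*zw)=\zeta^*\widetilde W\zeta$ with $W=w^t$. So the exponent in the integral is

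$$y^*Ax+y^*B\widetilde P\zeta+\zeta^*\widetilde Q^*Cx-\zeta^*M\zeta,\qquad M=\widetilde W-\widetilde Q^*D\widetilde P.$$

For small $h$ the matrix $P$ is small, so $M+M^*>0$. By (F1) the integral equals

$$(\det M)^{-1}\exp\bigl(y^*(A+B\widetilde PM^{-1}\widetilde Q^*C)\,x\bigr).$$

Put $S=PW^{-1}Q^*$. The identity $\det(1-XY)=\det(1-YX)$ gives

$$\det M=(\det w)^N\det(1-D\widetilde S).$$

The equality $M\widetilde W^{-1}\widetilde Q^*=\widetilde Q^*(1-D\widetilde S)$ gives

$$\widetilde PM^{-1}\widetilde Q^*=\widetilde S(1-D\widetilde S)^{-1}.$$

Substituting these two formulas proves (1). ∎

Near any point $(0,w)$ with $w+w^*>0$, the integrand in (1) is holomorphic in $(h,w)$ and is bounded by a fixed Gaussian function of $z$. We may therefore differentiate under the integral sign.

**Lemma 2.** *If $g,g'$ have the same spectral data of level $n$, there is no polynomial $f$ such that*

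$$\operatorname{Re}f(g^u)>\operatorname{Re}f(g'^{\,u})\quad\text{for all }u\in\mathrm U(N).$$

*Proof.* Let $f$ be a polynomial and put $\varphi(z)=f(g^z)-f(g'^{\,z})$. Take $w=1-iT$ with $T$ Hermitian. By Lemma 1, the integrals (1) for $g$ and $g'$ agree for small $h$. Derivatives in $h$ at $h=0$ bring down arbitrary monomials in the entries of $g^z$ and $g'^{\,z}$ respectively. Thus

$$\int\varphi(z)\,e^{-\|z\|^2}\,e^{i\operatorname{tr}(z^*zT)}\,dz=0\quad\text{for every Hermitian }T.$$

Push the finite measure $\varphi(z)e^{-\|z\|^2}dz$ forward to the real vector space of Hermitian matrices by the map $z\mapsto z^*z$. We have just shown that the resulting measure has zero Fourier transform, so it vanishes by (F2). In particular, for every $\varepsilon>0$,

$$\int_{\Omega_\varepsilon}\varphi(z)\,e^{-\|z\|^2}dz=0,\qquad\Omega_\varepsilon=\{z:\|z^*z-1\|\le\varepsilon\}.\tag{2}$$

The sets $\Omega_\varepsilon$ are compact, have nonempty interior, and decrease to $\mathrm U(N)$ as $\varepsilon\to0$. If $\operatorname{Re}\varphi$ were positive on $\mathrm U(N)$, it would be positive on some $\Omega_\varepsilon$, contradicting (2). ∎

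**Proof of the Theorem.**

**(a)** Suppose that $f$ is an invariant polynomial and $f(g)\ne f(g')$. Rescale $f$ so that $f(g)-f(g')=1$. Then $f(g^u)-f(g'^{\,u})=1$ for all unitary $u$, contradicting Lemma 2.

**(b)** An invariant regular function on $\mathrm{GL}(n)$ has the form $f/\det^k$, where both $f$ and $\det$ are invariant polynomials. Apply (a).

**(c)** By (a), $\det g=\det g'$. Let $O,O'$ be the $\mathrm U(N)$-orbits of $g,g'$. Every $X\in O\cup O'$ satisfies

$$X^*=X^{-1}=\operatorname{adj}(X)/\det g.$$

So on $O\cup O'$ the conjugates of the entries are polynomials in the entries. By (F3), polynomials are dense in the continuous functions on $O\cup O'$.

If $O\ne O'$, these are disjoint compact sets. Approximate the function equal to $1$ on $O$ and $-1$ on $O'$. We obtain a polynomial whose real part is positive on $O$ and negative on $O'$, contradicting Lemma 2.

**(d)** Choose $N$ so that both matrices $g,g'$ come from $\mathrm U(n)$, where $n=\alpha+mN$. At level $n$ the hypothesis gives

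$$\chi_g=\chi_{g'},\qquad p_g(S)=p_{g'}(S)\det(1-S)^k\quad\text{for some }k\in\mathbb Z.$$

Take $S=t\cdot1$. By the formula for the determinant of a block matrix,

$$p_g(t\cdot 1)\det\chi_g(t\cdot 1)=\det\begin{pmatrix}A&-tB\\C&1-tD\end{pmatrix}.$$

(For $\alpha=0$, read $\det\chi_g=1$.) This polynomial in $t$ has degree exactly $nmN$, since its top coefficient is $\pm(\det g)^n\neq0$. The same holds for $g'$. The ratio of the two polynomials is $(1-t)^{knm}$, so $k=0$. Now (c) applies. ∎

## 4. Complement: a formula for every invariant

The proof of the Theorem is complete. Neretin's argument also shows that the Taylor coefficients of the data, taken over all levels, *generate* the algebra of invariants. Lemma 1 gives this too, at a single level and by an explicit formula.

**Proposition.** *The Taylor coefficients at $S=0$ of $p_{g,n}$ and of the entries of $\chi_{g,n}$, regarded as functions of $g$, generate the algebra of invariant polynomials on $\mathrm{Mat}(n)$.*

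*Proof.* These coefficients are polynomials in $g$. They are invariant because $\widetilde S$ commutes with $\operatorname{diag}(u,\dots,u)$.

Conversely, let $f$ be an invariant polynomial of degree at most $k$. By Cramer's rule,

$$F(G,H)=(\det H)^k f\bigl(\iota(H)^{-1}G\bigr)$$

is a polynomial in $G\in\mathrm{Mat}(n)$ and $H\in\mathrm{Mat}(N)$. For invertible $z$ we have $\iota(z^*z)^{-1}g^z=\iota(z)^{-1}g\,\iota(z)$, and therefore

$$F(g^z,z^*z)=|\det z|^{2k}f(g).$$

Let $\partial_h$ be the matrix whose $(r,s)$ entry is $\partial/\partial h_{sr}$, and define $\partial_w$ likewise. Applying $F(\partial_h,-\partial_w)$ to (1) gives

$$f(g)\int|\det z|^{2k}e^{-\|z\|^2}dz=F(\partial_h,-\partial_w)\,\frac{\exp\bigl(y^*\chi_g(S)x\bigr)}{(\det w)^Np_g(S)}\,\Bigg|_{h=0,\;w=1}.$$

The integral on the left is a positive constant. At $h=0$ we have $x=0$, $S=0$ and $p_g(S)=1$. By the chain rule, the right side is a polynomial in the Taylor coefficients of $\chi_g$ and $p_g$ at $0$. ∎

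Finally, write $g$ in blocks $a,b_k,c_l,d_{kl}$ according to $n=\alpha+N+\dots+N$. Near $S=0$,

$$\chi_g(S)=A+\sum_{r\ge0}B\widetilde S(D\widetilde S)^rC,\qquad p_g(S)=\exp\Bigl(-\sum_{r\ge1}\tfrac1r\operatorname{tr}(D\widetilde S)^r\Bigr).$$

So each Taylor coefficient is a polynomial in the entries of $a$, the entries of $b_k\,\omega\,c_l$, and the traces $\operatorname{tr}\omega$, where $\omega$ runs over words in the blocks $d_{kl}$. By the Proposition, these functions generate all invariants. This is the form of the first fundamental theorem that [N2] takes as its starting point.

## References

[BGM] J. A. Ball, G. Groenewald, T. Malakorn, *Structured noncommutative multidimensional linear systems*, SIAM J. Control Optim. 44 (2005), 1474–1528.

[Br] M. S. Brodskii, *Unitary operator colligations and their characteristic functions*, Russian Math. Surveys 33:4 (1978), 159–191.

[KV] I. Klep, J. Volčič, *Free loci of matrix pencils and domains of noncommutative rational functions*, with an appendix by C. Procesi and Š. Špenko, arXiv:1512.02648.

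[N1] Yu. A. Neretin, *Multi-operator colligations and multivariate characteristic functions*, Anal. Math. Phys. 1 (2011), 121–138; arXiv:1006.2275.

[N2] Yu. A. Neretin, *Multiplication of conjugacy classes, colligations, and characteristic functions of matrix argument*, Funktsional. Anal. i Prilozhen. 51:2 (2017), 25–41; arXiv:1211.7091. Theorem numbers refer to the arXiv version.

[N3] Yu. A. Neretin, *Inner functions of matrix argument and conjugacy classes in unitary groups*, Sb. Math. 213:8 (2022), 1041–1057; arXiv:2109.09168.

[O] G. I. Olshanski, *Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R. Howe*, in *Representation of Lie Groups and Related Topics*, Gordon and Breach, 1990, 269–463.

[P1] C. Procesi, *The invariant theory of $n\times n$ matrices*, Adv. Math. 19 (1976), 306–381.

[P2] C. Procesi, *Lie Groups: An Approach through Invariants and Representations*, Springer, 2007.
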